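# Optimal curvature-driven pathways between stationary points: exact barriers in the pure spherical $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy barrier between two stationary points of the pure spherical $p$-spin model with given energies and overlap. For every $p\ge3$ we construct connecting paths from a bounded number of gradient evaluations and compute their barrier. We prove that no procedure using $o(N)$ gradients or Hessian–vector products finds a lower one. This optimal barrier never exceeds the threshold energy. For $p=3$, suppose that the Hessian at the higher point has an isolated eigenvalue. We show that the barrier is then strictly below the threshold and is the exact minimum over *all* continuous paths. The same holds in an adjacent range of overlaps, where both points are minima without isolated modes.

---

Activated motion in a glassy landscape depends on how high the system must climb to pass from one minimum to another. In the spherical $p$-spin model the number and arrangement of the minima are well understood [2,3]. Much less is known about the barrier between two given minima.

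Pacco, Biroli and Ros [1] studied this barrier for $p=3$ by bending the geodesic along one direction read from the local Hessians. Their paths stay below the threshold energy $\epsilon_{\rm th}$ only when one endpoint is a saddle. Between two minima they always rise above it (see also [4]). Two questions remained: how far local information can lower the barrier, and how close the result is to the true barrier.

Other works give partial information. Cavagna, Giardina and Parisi [5] obtained a lower estimate at positive temperature from a three-replica potential. They conjectured that one of its saddles gives the exact barrier between nearby states, but had no path realizing it. Ref. [6] follows the dynamics from a typical saddle to the particular minimum behind it. Level sets above $\epsilon_{\rm th}$ are understood to be connected, because they carry no stationary points of low index [2,7]. That argument gives no information below $\epsilon_{\rm th}$.

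Here we answer the first question for all $p$, overlaps and sub-threshold energies. We answer the second in an explicit range, which for $p=3$ includes all the correlated minima of [1].

Two ingredients come from earlier work. The projection of paths on the plane of the two endpoints is that of [5]. The energy that algorithms can reach in one spherical model with a field, and its attainment by orthogonal increments, are due to [8–11]. Our contributions are to join these optimizers into continuous paths, to prove the resulting barrier optimal, and to find a matching bound for unrestricted paths.

*The landscape and the pair of stationary points.* We use the normalization of [1]. The energy density $\epsilon(\mathbf x)$ is the homogeneous centered Gaussian polynomial on $\mathbb R^N$ with

$$\mathbb E[\epsilon(\mathbf x)\epsilon(\mathbf y)]=\frac{\xi(\mathbf x\cdot\mathbf y)}N,\qquad \xi(s)=\frac{s^p}2 .\tag{1}$$

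Configurations lie on the unit sphere, and $\epsilon_{\rm th}=-\sqrt{2(p-1)/p}$. Fix $\epsilon_0\le\epsilon_1<\epsilon_{\rm th}$ and unit vectors $\boldsymbol\sigma^0,\boldsymbol\sigma^1$ with overlap $q\in[0,1)$. We condition them to be stationary with these energies:

$$\nabla\epsilon(\boldsymbol\sigma^a)=p\,\epsilon_a\boldsymbol\sigma^a,\qquad a=0,1.\tag{2}$$

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability exponentially small in $N$. Such events also hold w.o.p. in the annealed ensemble of pairs used in [1] (Appendix F). The true barrier is

$$\mathcal B_N=\inf_{\text{paths}}\ \max_{\boldsymbol\sigma\in\text{path}}\epsilon(\boldsymbol\sigma),\tag{3}$$

where the infimum runs over all continuous paths on the sphere from $\boldsymbol\sigma^0$ to $\boldsymbol\sigma^1$.

Let $P$ be the plane spanned by the $\boldsymbol\sigma^a$, and let $\Gamma\subset P$ be the geodesic between them. For a unit vector $\mathbf n\in P$ put $q_a=\mathbf n\cdot\boldsymbol\sigma^a$. Two functions of $\mathbf n$ determine everything below.

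The first is the mean energy $T(\mathbf n)$. It is the unique linear combination of $q_0^p,\ q_0^{p-1}q_1,\ q_0q_1^{p-1},\ q_1^p$ that satisfies (2) within $P$. The second is the typical norm $h(\mathbf n)$ of the gradient orthogonal to $P$:

$$h(\mathbf n)^2=\frac p2\left[1-\frac{q_0^{2p-2}+q_1^{2p-2}-2(q\,q_0q_1)^{p-1}}{1-q^{2p-2}}\right].\tag{4}$$

*Iterated pathways and their energy profiles.* Start from $\mathbf x_0=\mathbf n\in\Gamma$ and choose $1=s_0<s_1<\dots<s_\ell=u$. Set

$$\mathbf x_j=\mathbf x_{j-1}-\sqrt{s_j-s_{j-1}}\;\mathbf w_j ,\tag{5}$$

where $\mathbf w_j$ is the normalized component of $\nabla\epsilon(\mathbf x_{j-1})$ orthogonal to $P,\mathbf w_1,\dots,\mathbf w_{j-1}$. The point $\mathbf x_\ell/\sqrt u$ lies on the sphere and traces a path as $\mathbf n$ moves along $\Gamma$. For $p=3$, $\mathbf w_1$ is, up to sign, the vector $\mathbf v_{\rm Hess}$ of [1]. The corresponding path of [1] is thus the case $\ell=1$.

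Define $D(u)=h^2+\xi'(u)-\xi'(1)$. Let $u_c(\mathbf n)\ge1$ be the unique solution of $(u-1)\xi''(u)=D(u)$. With many well-chosen steps, the energy of $\mathbf x_\ell/\sqrt u$ approaches

$$V(\mathbf n,u)=\begin{cases}u^{-p/2}\Big[T(\mathbf n)-\sqrt{(u-1)D(u)}\Big],&1\le u\le u_c,\\[1mm] \epsilon_{\rm th}+(u_c/u)^{p/2}\big[V(\mathbf n,u_c)-\epsilon_{\rm th}\big],&u\ge u_c.\end{cases}\tag{6}$$

We call the best value in the direction $\mathbf n$ the *valley energy* $\epsilon_v$, and denote its maximum along the geodesic by $\epsilon_*$:

$$\epsilon_v(\mathbf n)=\inf_{u\ge1}V(\mathbf n,u),\qquad \boxed{\ \epsilon_*=\max_{\mathbf n\in\Gamma}\ \min\Big\{\epsilon_{\rm th},\ \min_{1\le u\le u_c}V(\mathbf n,u)\Big\}\ }\tag{7}$$

Since $\epsilon_v(\boldsymbol\sigma^a)=\epsilon_a$, we have $\epsilon_1\le\epsilon_*\le\epsilon_{\rm th}$.

We compare these paths with the following class. A *$K$-query procedure* knows the $\boldsymbol\sigma^a$ and evaluates $\nabla\epsilon$ at $K$ points. Each point is an arbitrary measurable function of the earlier answers and of independent randomness. The output is a continuous path on the sphere, contained in the span of the $\boldsymbol\sigma^a$, the query points and the answers.

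A Hessian–vector product costs $p$ queries, by polynomial interpolation. With $K=o(N)$, the class therefore contains Lanczos approximations of soft modes. It also contains string or elastic-band relaxations with $o(N)$ force evaluations.

*The case $p=3$ and its explicit parametrization.* Write $\mathbf n=\alpha\boldsymbol\sigma^0+\beta\boldsymbol\sigma^1$ and introduce

$$t=\frac{1-q}{1+q},\quad c=\sqrt{1+t^2},\quad v=2(1-q)\alpha\beta,\quad k=\frac{|v|}c,\quad \varphi(v)=\sqrt{1+v}\,\Big(1-\frac v2\Big).$$

Put $r_a=\epsilon_a/\epsilon_{\rm th}$, $\bar r=(r_0+r_1)/2$ and $\delta=r_0-r_1\ge0$. For $\alpha+\beta\ge0$,

$$\frac{T}{\epsilon_{\rm th}}=\bar r\,\varphi(v)\mp\frac\delta2\,\varphi\Big(-\frac vt\Big),\qquad D(u)=\frac32\,(u^2-1+k^2),\qquad u_c=1+k.\tag{8}$$

The upper sign applies on the side of $\boldsymbol\sigma^1$, where $\beta>\alpha$. Along $\Gamma$, $v$ runs from $0$ at either endpoint to $t$ at the midpoint.

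*Results.* Throughout, $\eta>0$ is arbitrary and fixed.

**Result 1 (optimal pathways, all $p\ge3$).**

(a) There is a $K$-query procedure, with $K$ independent of $N$, whose path w.o.p. stays below $\epsilon_*+\eta$. In particular, $\mathcal B_N\le\epsilon_*+\eta$ w.o.p.

(b) For any procedure with $K=o(N)$, the output path w.o.p. reaches an energy of at least $\epsilon_*-\eta$.

To treat unrestricted paths we need one more function. Let

$$f(z)=\tfrac12(z+z^{-1}),\qquad \omega(s)=\tfrac12\,s^{(p-2)/2}\,[\,p-(p-2)s\,].$$

For $\epsilon<\epsilon_{\rm th}$, let $s_-(\epsilon)\in(0,1)$ solve $\epsilon_{\rm th}f(\omega(s_-))=\epsilon$. Define

$$\Lambda(\epsilon,s)=s^{-p/2}\Big[\epsilon\,s_-^{p/2}+\epsilon_{\rm th}\int_{s_-}^{s}f(\omega(s'))\,d(s'^{\,p/2})\Big],\qquad \mathcal C(\epsilon)=\max_{1\le s<\frac p{p-2}}\Lambda(\epsilon,s).\tag{9}$$

Then $\epsilon<\mathcal C(\epsilon)<\epsilon_{\rm th}$. We show that a valley of energy $\epsilon$ is enclosed by a ridge of energy at least $\mathcal C(\epsilon)$, which gives the next result.

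**Result 2 (all paths, all $p\ge3$).** Let $\epsilon_1<B<\epsilon_{\rm th}$ and $B\le\epsilon_*$. On the unit circle of $P$, let $J$ be the component of $\{\epsilon_v<B\}$ that contains $\boldsymbol\sigma^1$. If $B\le\mathcal C(\inf_J\epsilon_v)$, then $\mathcal B_N\ge B-\eta$ w.o.p.

For $p=3$ the hypothesis can be checked explicitly. We assume $r_0\le1.015$. This covers all energies above the ground state $\epsilon_{\rm gs}\simeq-1.172$ [2].

**Result 3 (exact barriers, $p=3$).**

(a) We have $\epsilon_*<\epsilon_{\rm th}$ if and only if

$$\bar r\,\varphi(v)-\frac\delta2\,\varphi\Big(-\frac vt\Big)>\varphi\Big(\frac vc\Big)\qquad\text{for all }v\in[0,t].\tag{10}$$

For equal energies, the maximum in (7) is at the midpoint and (10) reduces to $r_1\varphi(t)>\varphi(t/c)$.

(b) W.o.p., $\ \min\{\epsilon_*,\mathcal C(\epsilon_1)\}-\eta\le\mathcal B_N\le\epsilon_*+\eta$.

(c) Suppose that

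$$4q(1+q^2)(r_0-qr_1)\ \ge\ (1-q^2)(1+3q^2).\tag{11}$$

Then $\epsilon_*<\mathcal C(\epsilon_1)$, and therefore

$$\boxed{\ \mathcal B_N\longrightarrow\epsilon_*<\epsilon_{\rm th}\ }\tag{12}$$

in probability. At fixed energies, (12) holds on an open set of overlaps containing all those that satisfy (11).

With strict inequality, (11) is the condition of [1] for an isolated eigenvalue of the Hessian at $\boldsymbol\sigma^1$, written there as $q>q_{un}$. So (12) covers all the correlated minima of [1] and extends into the uncorrelated ones. For example, the figures of [1] use $\epsilon_0=-1.167$ and $\epsilon_1=-1.157$. The paths considered there still exceed the threshold at $q=0.66$, whereas (11) already holds at $q=0.6$.

*Discussion.* The above-threshold barriers found in [1] come from using a single transverse direction. Once the deformation is iterated, local information suffices to connect any two sub-threshold stationary points at an energy arbitrarily close to $\epsilon_{\rm th}$ or below it. Result 1(b) shows that a sublinear number of further gradient or curvature measurements cannot improve on $\epsilon_*$.

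For $u\le u_c$, Eq. (6) is the replica-symmetric value of a zero-temperature three-replica potential. Results 2 and 3 thus prove, in the stated range, the zero-temperature analogue of the conjecture of [5].

Two points remain open. First, when $\epsilon_*>\mathcal C(\epsilon_1)$ we have only the two bounds of Result 3(b), and paths through rare regions might do better than $\epsilon_*$. Second, our statements concern the conditioned and annealed ensembles. Markov's inequality transfers them to most pairs of a typical landscape whenever the number of pairs agrees with its mean to exponential order. That agreement was obtained with replicas in [3], and we do not prove it here.

## Appendix A: The landscape seen through gradient queries

We use Gaussian conditioning in orthogonalized directions, in the spirit of [9,12].

Set $\psi(\mathbf x)=\sqrt{p/2}\;\mathbf x^{\otimes(p-1)}$, so that $\langle\psi(\mathbf x),\psi(\mathbf y)\rangle=\xi'(\mathbf x\cdot\mathbf y)$. For a subspace $W$, let $S(W)$ be the span of the $\psi(\mathbf x)$ with $\mathbf x\in W$. For $\mathbf x\in W$ and $\mathbf y\perp W$, expanding in $\mathbf y$ gives

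$$\epsilon(\mathbf x+\mathbf y)=\epsilon(\mathbf x)+N^{-1/2}\,\mathbf y\cdot G\psi(\mathbf x)+Q(\mathbf x,\mathbf y).\tag{A1}$$

Here $G:S(W)\to W^\perp$ is linear and $Q$ contains the terms of degree at least two in $\mathbf y$. Before conditioning, the three terms are independent, and $G$ has independent standard Gaussian entries in orthonormal bases.

Take $W=P$. Condition (2) imposes four linear constraints on the first term, whose mean becomes $T$. It also forces $G$ to vanish on $Z_0=\mathrm{span}\{\psi(\boldsymbol\sigma^0),\psi(\boldsymbol\sigma^1)\}$. Nothing else changes. The distance from $\psi(\mathbf n)$ to $Z_0$ is the function $h$ of Eq. (4). It is positive in the interior of $\Gamma$, because $p\ge3$.

We use the following symmetrization. Let $X$ be a standard Gaussian vector with some orthogonal components set to zero. Let $X'$ be an independent standard Gaussian vector in those components. Then $X\pm X'$ are both standard, and $X$ is their average.

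Apply this to the couplings. The usual bound on the injective norm of a Gaussian tensor then carries over to the conditioned model: w.o.p., $\nabla\epsilon$ and $\nabla^2\epsilon$ are bounded by a constant on the unit ball.

We now reveal the landscape in steps, starting from $W_0=P$, $Z_0$ and $\epsilon|_P$. Let $G_j,Q_j$ be the terms of (A1) for $W_j$. Step $j$ is one of two moves, chosen using the data already revealed:

1. Choose a unit vector $\mathbf w_j\perp W_{j-1}$, and set $\zeta_j=0$.
2. Choose a unit tensor $\zeta_j\in S(W_{j-1})$ orthogonal to $Z_{j-1}$. Reveal $G_{j-1}\zeta_j=\sqrt N\chi_j\mathbf w_j$, where $|\mathbf w_j|=1$ and $\chi_j>0$.

Then set $W_j=W_{j-1}+\mathbb R\mathbf w_j$ and $Z_j=Z_{j-1}+\mathbb R\zeta_j$, and reveal $\epsilon|_{W_j}$.

By induction, $G_j$ vanishes on $Z_j$, while $Q_j$ and the restriction of $G_j$ to $Z_j^\perp$ keep their unconditioned joint law. Indeed, given the past, $\mathbf w_j$ is independent of the Gaussian variables not yet revealed, and their law is invariant under rotations of $W_{j-1}^\perp$.

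A gradient query at $\mathbf x$ takes at most two moves. The first puts $\mathbf x$ in $W_j$. The second puts $\psi(\mathbf x)$ in $Z_j$, after which $\nabla\epsilon(\mathbf x)$ is known and lies in $W_j$.

**Lemma A.** After $\ell=o(N)$ moves, write $\mathbf x\in W_\ell$ as $\mathbf m+\sum_jy_j\mathbf w_j$ with $\mathbf m\in P$, and set

$$M(\mathbf x)=T(\mathbf m)+\sum_jy_j\langle\zeta_j,\psi(\mathbf x)\rangle .\tag{A2}$$

Then w.o.p. $|\epsilon-M|\le\eta$ on the unit ball of $W_\ell$, and $|\chi_j-1|\le\eta$ for every move of the second kind.

*Proof.* The variable $N\chi_j^2$ is chi-squared with $N-o(N)$ degrees of freedom, which gives the second claim.

Step $j$ reveals the monomials whose last variable is $y_j$. Given the past, their coefficients have the unconditioned law, except for the component of $G_{j-1}^{\mathsf T}\mathbf w_j$ in $Z_j$. That component is $\sqrt N\chi_j\zeta_j$. Hence

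$$\epsilon(\mathbf x)=T(\mathbf m)+\sum_j\chi_jy_j\langle\zeta_j,\psi(\mathbf x)\rangle+R(\mathbf x).$$

Apply the symmetrization at each step, and to the fluctuation of $\epsilon|_P$. This writes $R$ as the average of two polynomials in $\ell+2$ variables, each Gaussian with covariance (1). The supremum of each on the unit ball has mean $O(\sqrt{(\ell+2)/N})$ and Gaussian tails of variance $O(1/N)$. So $R$ is uniformly small w.o.p.

Finally, the nonzero $\zeta_j$ are orthonormal, so $\sum_j|y_j\langle\zeta_j,\psi(\mathbf x)\rangle|\le\sqrt{\xi'(1)}$. We may therefore replace each $\chi_j$ by $1$. ∎

## Appendix B: Construction of the pathways

**The profile.** The function $(u-1)\xi''(u)-D(u)$ equals $-h^2$ at $u=1$ and has derivative $(u-1)\xi'''(u)$. So $u_c$ is well defined and continuous in $\mathbf n$. Moreover, $(u-1)/D(u)$ increases strictly on $[1,u_c]$ when $h>0$.

Put $z_{\mathbf n}(u)=\sqrt{(u-1)\xi''(u)/D(u)}$ for $u<u_c$, and $z_{\mathbf n}(u)=1$ otherwise. Then $z_{\mathbf n}$ is nondecreasing and at most $1$. Since $\sqrt{\xi''(s)}\,ds=-\epsilon_{\rm th}\,d(s^{p/2})$, for any level $B$ we have

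$$\partial_u\big[u^{p/2}(V-B)\big]=\sqrt{\xi''(u)}\,\Big[\frac B{\epsilon_{\rm th}}-f(z_{\mathbf n}(u))\Big].\tag{B1}$$

The right side changes sign at most once, from negative to positive. This has two consequences.

- Each set $\{u:V(\mathbf n,u)<B\}$ is an interval.
- If $\epsilon_v(\mathbf n)<\epsilon_{\rm th}$, then $V(\mathbf n,\cdot)$ has a unique minimizer $\lambda(\mathbf n)\in[1,u_c]$, which is continuous in $\mathbf n$. It equals $1$ if $h=0$. Otherwise it solves $\epsilon_{\rm th}f(z_{\mathbf n}(\lambda))=\epsilon_v(\mathbf n)$.

For a positive function $\Phi$ on $[1,u]$, define

$$\mathcal P[\Phi]=\frac12\Big[h^2\Phi(1)+\int_1^u\Big(\xi''\Phi+\frac1\Phi\Big)ds\Big].\tag{B2}$$

Let $\bar u=\min(u,u_c)$. Let $\Phi_*$ equal $\sqrt{(\bar u-1)/D(\bar u)}$ on $[1,\bar u)$ and $(\xi'')^{-1/2}$ on $(\bar u,u]$, extended by continuity. This function is nonincreasing, and

$$\mathcal P[\Phi_*]=\sqrt{(\bar u-1)D(\bar u)}+\int_{\bar u}^u\sqrt{\xi''}\,ds,\qquad V=u^{-p/2}\big(T-\mathcal P[\Phi_*]\big).\tag{B3}$$

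**One point of the path.** Let $h(\mathbf n)>0$ and $u>1$. Step $j$ of (5) is a move of the second kind, with $\zeta_j$ along the component of $\psi(\mathbf x_{j-1})$ orthogonal to $Z_{j-1}$. Call the norm of this component $d_j$, so that $d_1=h$.

For $j\ge2$, the space $Z_{j-1}\subset S(W_{j-2})$ contains $\psi(\mathbf x_{j-2})$. This tensor is the projection of $\psi(\mathbf x_{j-1})$ on $S(W_{j-2})$. Therefore $d_j^2=D(s_{j-1})-D(s_{j-2})$. Since $\langle\zeta_j,\psi(\mathbf x_\ell)\rangle=d_j$, we obtain

$$M(\mathbf x_\ell)=T(\mathbf n)-\sum_{j}d_j\sqrt{s_j-s_{j-1}}.\tag{B4}$$

Take $\ell=2L$ and $\kappa=(\bar u-1)/D(\bar u)$. For $j\le L$, set $s_j=1+\kappa D(s_{j-1})$. This sequence increases strictly to $\bar u$, the smallest fixed point of the recursion. Also $s_j-s_{j-1}=\kappa d_j^2$. These steps thus contribute $(s_L-1)/\sqrt\kappa$ to the sum in (B4), which tends to $\sqrt{(\bar u-1)D(\bar u)}$ as $L\to\infty$.

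Then take $L$ equal steps from $s_L$ to $u$. They contribute at least $\int_{s_L}^u\sqrt{\xi''}\,ds-O(1/L)$.

By (B3) and Lemma A, for large $L$ we have $\epsilon(\mathbf x_\ell/\sqrt u)\le V(\mathbf n,u)+\eta$ w.o.p. The $s_j$ are continuous in $(\mathbf n,u)$. By Dini's theorem, one value of $L$ works on any compact set where $h>0$ and $u>1$.

**Joining the points.** The sets $\{u:V(\mathbf n,u)<\epsilon_*+\eta\}$ are nonempty intervals, and they contain $u=1$ at the endpoints of $\Gamma$. A partition of unity gives a continuous selection $u(\mathbf n)$ with $u(\boldsymbol\sigma^a)=1$.

Add a small constant to $u$, remove small neighborhoods of the endpoints from $\Gamma$, and fix $L$. Run (5) on a finite grid of the remaining arc.

The normalizations in (5) divide by $\chi_jd_j$, which w.o.p. is bounded below by a constant independent of $N$ and of the grid. The gradient is Lipschitz. By induction on $j$, the outputs at consecutive grid points are as close as we wish once the grid is fine enough, uniformly in $N$.

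The first and last outputs are close to $\boldsymbol\sigma^0$ and $\boldsymbol\sigma^1$, because $u$ is close to $1$ there. Join all these points by short geodesic arcs. The gradient bound keeps the energy below $\epsilon_*+3\eta$ on the whole path. This proves Result 1(a).

## Appendix C: Optimality among gradient procedures

We first note a property of the valley energy:

$$\text{both arcs of the unit circle of }P\text{ from }\boldsymbol\sigma^0\text{ to }\boldsymbol\sigma^1\text{ contain a point with }\epsilon_v\ge\epsilon_*.\tag{C1}$$

For $\Gamma$ this is the definition of $\epsilon_*$. The other arc contains $-\Gamma$. For even $p$ we have $\epsilon_v(-\mathbf n)=\epsilon_v(\mathbf n)$, and for odd $p$ we have $\epsilon_v(-\boldsymbol\sigma^0)=\epsilon_{\rm th}$.

A $K$-query procedure outputs a path in $W_\ell$ with $\ell\le2K$. Consider $\mathbf x=\mathbf n+\sum_jy_j\mathbf w_j$ in $W_\ell$. Put $s_j=1+\sum_{i\le j}y_i^2$, $u=s_\ell$ and $g_j=\langle\zeta_j,\psi(\mathbf x)\rangle$.

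The projection of $\psi(\mathbf x)$ on $S(W_{j-1})$ has squared norm $\xi'(s_{j-1})$. Its projection on $Z_0$ has squared norm $\xi'(1)-h^2$. Bessel's inequality gives

$$\sum_{i\le j}g_i^2\le D(s_{j-1}).\tag{C2}$$

For any positive nonincreasing $\Phi$,

$$2\Big|\sum_jy_jg_j\Big|\le\sum_j\frac{y_j^2}{\Phi(s_{j-1})}+\sum_j\Phi(s_{j-1})g_j^2 .$$

The first sum on the right is at most $\int_1^u ds/\Phi$. Summing by parts and using (C2), the second is at most

$$\Phi(1)h^2+\sum_{j\ge2}\Phi(s_{j-1})\big[D(s_{j-1})-D(s_{j-2})\big]\le\Phi(1)h^2+\int_1^u\xi''\Phi\,ds .$$

Taking $\Phi=\Phi_*$ gives $M(\mathbf x/\sqrt u)\ge V(\mathbf n,u)\ge\epsilon_v(\mathbf n)$. Letting $u\to\infty$ gives $M\ge\epsilon_{\rm th}$ at unit vectors orthogonal to $P$.

The projection of the output path on $P$ either passes through the origin or sweeps all directions of one of the two arcs. In both cases (C1) gives a point with $M\ge\epsilon_*$. Lemma A then proves Result 1(b).

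## Appendix D: The lower bound for arbitrary paths

We use the zero-temperature Crisanti–Sommers formula [13,14]. Consider a spherical model with mixture $\nu(s)=\sum_{j\ge2}\beta_j^2s^j$ and external field $H$. Its maximal energy density converges to

$$\min_\phi\frac12\Big[H^2\phi(0)+\int_0^1\Big(\nu''\phi+\frac1\phi\Big)ds\Big],$$

where $\phi\ge0$ is continuous, nonincreasing and **concave** on $[0,1]$.

Fix $(\mathbf n,u)$ and let $\mathbf y\perp P$ satisfy $|\mathbf y|^2=u-1$. By (A1), $\epsilon(\mathbf n+\mathbf y)-\epsilon(\mathbf n)$ is such a model, with

$$\nu(s)=\xi(1+(u-1)s)-\xi(1)-(u-1)s\,\xi'(1),\qquad H^2\to(u-1)h^2 .$$

Substitute $\phi(s)=\Phi(1+(u-1)s)/(u-1)$ and use Gaussian concentration. For each positive, nonincreasing, concave $\Phi$, w.o.p.

$$\epsilon(\boldsymbol\sigma)\ge u^{-p/2}\big(T(\mathbf n)-\mathcal P[\Phi]\big)-\eta\qquad\text{for all }\boldsymbol\sigma\text{ projecting to }\mathbf n/\sqrt u.\tag{D1}$$

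**Properties of $\Lambda$.** The function $f\circ\omega$ decreases on $(0,1]$ to the value $1$. It then increases, with a nonintegrable divergence at $p/(p-2)$. Hence the maximum in (9) is attained.

The quantity $\Lambda$ is a weighted average of values of $\epsilon_{\rm th}f\circ\omega$. This gives $\Lambda<\epsilon_{\rm th}$ and $\Lambda(\epsilon,1)>\epsilon$. Differentiating (9) gives $\partial_\epsilon\Lambda=(s_-/s)^{p/2}>0$.

**A concave trial function.** Let $\epsilon_v(\mathbf n)<\epsilon_{\rm th}$, and write $\lambda=\lambda(\mathbf n)$ and $s_-=s_-(\epsilon_v(\mathbf n))$. Define

$$\Phi(u')=\frac{\omega(s_-u'/\lambda)}{\sqrt{\xi''(u')}}\quad(u'\ge\lambda),\qquad \Phi(u')=\Phi(\lambda)\quad(1\le u'\le\lambda).$$

The powers of $u'$ cancel, so $\Phi$ is affine and decreasing beyond $\lambda$. It is therefore concave.

If $h>0$, then $\omega(s_-)=z_{\mathbf n}(\lambda)$, so $\Phi(\lambda)=\sqrt{(\lambda-1)/D(\lambda)}$. If $h=0$, then $\lambda=1$. In both cases, for $u=\lambda s/s_-$ with $s_-\le s<p/(p-2)$,

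$$u^{-p/2}\big(T-\mathcal P[\Phi]\big)=u^{-p/2}\Big[\lambda^{p/2}\epsilon_v+\epsilon_{\rm th}\int_\lambda^uf\big(\omega(s_-u'/\lambda)\big)\,d(u'^{\,p/2})\Big]=\Lambda(\epsilon_v(\mathbf n),s).\tag{D2}$$

**A surface enclosing $\boldsymbol\sigma^1$.** By (C1), the closure $\bar J$ is an arc that excludes $\boldsymbol\sigma^0$. At its two ends, $\epsilon_v=B$. Let $s_+$ attain the maximum defining $\mathcal C(\inf_J\epsilon_v)$. Consider the following region of the unit disk of $P$:

$$\Omega=\Big\{\mathbf n/\sqrt u:\ \mathbf n\in\bar J,\ \ 1\le u\le\lambda(\mathbf n)\,s_+/s_-(\epsilon_v(\mathbf n))\Big\}.$$

It contains $\boldsymbol\sigma^1$ but not $\boldsymbol\sigma^0$. The projection of any connecting path must therefore meet its boundary relative to the disk. This boundary consists of an inner curve and two radial sides.

On the inner curve, (D2) and the monotonicity of $\Lambda$ in $\epsilon$ give the bound $\Lambda(\epsilon_v,s_+)\ge\mathcal C(\inf_J\epsilon_v)\ge B$.

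On a radial side, first take $u\le\lambda$. Then $\Phi_*$ is constant, hence concave, and gives the bound $V\ge\epsilon_v=B$. For $u\ge\lambda$, use (D2) and

$$s^{p/2}\big[\Lambda(B,s)-B\big]=\int_{s_-}^s\big[\epsilon_{\rm th}f(\omega(s'))-B\big]\,d(s'^{\,p/2}).$$

The integrand is first positive and then negative. The integral vanishes at $s_-$ and is nonnegative at $s_+$, so it is nonnegative in between.

Thus every boundary point admits a trial function giving a bound of at least $B$. Apply (D1) on a finite net of this compact boundary, and use the gradient bound between net points. This proves Result 2.

## Appendix E: The case $p=3$

**The profile.** The constraints (2) give

$$T=\epsilon_0(\alpha^3+3q\alpha^2\beta)+\epsilon_1(\beta^3+3q\alpha\beta^2),$$

and (4) gives $h^2=3\alpha^2\beta^2(1-q^2)^2/(1+q^2)=\tfrac32k^2$. Using $(\alpha+\beta)^2=1+v$ and $(\alpha-\beta)^2=1-v/t$, we obtain (8). At $u=u_c$,

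$$\frac{V(\mathbf n,u_c)}{\epsilon_{\rm th}}-1=\frac{F}{(1+k)^{3/2}},\qquad F=\frac T{\epsilon_{\rm th}}-\varphi(k).\tag{E1}$$

By (B1), $\epsilon_v<\epsilon_{\rm th}$ exactly when $F>0$. At equal $v\in[0,t]$, $F$ is no smaller on the side of $\boldsymbol\sigma^0$ than on the side of $\boldsymbol\sigma^1$. This proves (10).

**Shape of the valley.** Fix a level $B'<\epsilon_{\rm th}$. The function $Y=\min_{1\le u\le u_c}u^{3/2}(V-B')$ has the sign of $\epsilon_v-B'$. Define $\gamma\in(0,1)$ by $\epsilon_{\rm th}f(\sqrt\gamma)=B'$. By (B1), the minimizer solves $z_{\mathbf n}^2=\gamma$, which gives

$$u=\frac{1+S}{2-\gamma},\qquad S=\sqrt{(1-\gamma)^2+\gamma(2-\gamma)k^2}.$$

Using the envelope theorem and $\varphi'(v)=-3v/(4\sqrt{1+v})$, we find for $-1<v<t$

$$\frac{dY}{dv}=\frac{3|\epsilon_{\rm th}|\,v}{4\sqrt{1+v}}\,\Theta_\mp(v),\qquad \Theta_\mp=\bar r-\frac1{c^2}\sqrt{\frac{\gamma(1+v)}u}\mp\frac\delta{2t^2}\sqrt{\frac{1+v}{1-v/t}}.\tag{E2}$$

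Two facts control the sign.

- *$\Theta_+$ is positive.* Indeed, $u/\gamma\ge1+S\ge1+k$ and $1+v\le c(1+k)$. The second term of $\Theta_+$ is therefore smaller than $1$ in absolute value.
- *$\Theta_-$ is decreasing.* The derivative of $(1+v)/(1+S)$ has the sign of $(1-S')+(S-vS')$. This is positive, because $|S'|<1$ and $S-vS'=(1-\gamma)^2/S$.

If $\delta=0$, then $Y$ increases from each endpoint to the midpoint, for every $B'$. So $\epsilon_v$ is largest at the midpoint. This completes Result 3(a).

Now take $B'=\epsilon_1$, so that $Y(\boldsymbol\sigma^1)=0$. If $\Theta_-(0)\le0$, then $Y$ decreases all along $\Gamma$ from $\boldsymbol\sigma^1$ to $\boldsymbol\sigma^0$. In that case $\epsilon_*=\epsilon_1$, and Result 3(b) follows from $\mathcal B_N\ge\epsilon_1$.

Suppose instead that $\Theta_-(0)>0$. Then $Y$ first rises and then falls along $\Gamma$, and $\epsilon_*>\epsilon_1$. Set $B=\min\{\epsilon_*,\mathcal C(\epsilon_1)\}$. Since $B>\epsilon_1$, the arc $J\cap\Gamma$ ends before $Y$ returns to zero.

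On the other side of $\boldsymbol\sigma^1$, (E2) gives $Y>0$ for $-1\le v<0$. The arc $J$ ends before reaching $v=-1$. To see this, note that $\Theta_-(0)>0$ implies $\delta/2<\bar rt^2$. Hence, at $v=-1$,

$$\frac T{\epsilon_{\rm th}}=-\frac\delta2\,\varphi(1/t)\le\bar r\sqrt{t+t^2}\,\Big(\frac12-t\Big)_+\le\frac{\sqrt3}4\,\bar r<\varphi(1)\le\varphi(k),$$

so that $\epsilon_v=\epsilon_{\rm th}$ there. We conclude that $\inf_J\epsilon_v=\epsilon_1$, and Result 2 gives Result 3(b).

**The valley under condition (11).** Put $x=r_1-1\in(0,0.015]$. In terms of $t$, condition (11) reads

$$\frac\delta{2t^2}-\bar r+\frac1{c^2}\ge-\frac xt.\tag{E3}$$

Inserting $\bar r=1+x+\delta/2$ gives

$$\frac\delta{2t^2}\ge\frac{t^2}{1-t^4}-\frac x{t(1+t)}\ge t^2-\frac xt .$$

On the side of $\boldsymbol\sigma^1$, for $0\le v<t$,

$$\begin{aligned}F'(v)&=\frac{3v}4\Big[\frac1{c^2\sqrt{1+v/c}}-\frac{\bar r}{\sqrt{1+v}}+\frac\delta{2t^2\sqrt{1-v/t}}\Big]\\&\ge\frac{3v}4\Big[\frac1{c^2}-\bar r+\frac\delta{2t^2}\Big(1+\frac v{2t}\Big)\Big]\ \ge\ \frac{3v}4\Big[-\frac xt+\Big(t^2-\frac xt\Big)\frac v{2t}\Big].\end{aligned}$$

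Integrate from $F(0)=x$ and use $v\le t$. This gives $F\ge x(1-v/2)+v^4/8$. By (E1), on all of $\Gamma$,

$$\frac{\epsilon_v}{\epsilon_{\rm th}}-1\ \ge\ \frac{x(1-v/2)+v^4/8}{(1+v)^{3/2}}.\tag{E4}$$

**Comparison with the ridge.** Write $s=(1-y)^2$ and $w=1-y$. Then

$$f(\omega(s))-1=\rho\,y^4,\qquad \rho=\frac{(2+w)^2}{4w(3-w^2)}.$$

We have $\rho\ge1$ for $0<w\le1$, and $\rho\le9/8$ for $0.65\le w\le1$. These bounds follow from the identities

$$(2+w)^2-4w(3-w^2)=(1-3y)^2+4y^2w,\qquad 9w(3-w^2)-2(2+w)^2=y\,(9w^2+11w-8).$$

Let $s_-(\epsilon_1)=(1-d)^2$. Then $d^4\le x$, so $d\le0.35$, and in turn $x\le\frac98d^4$. Consequently,

$$\frac{\Lambda(\epsilon_1,1)}{\epsilon_{\rm th}}-1=x(1-d)^3+\int_0^d3w^2\rho\,y^4\,dy\le x\Big[(1-d)^3+\frac{27}{40}d\Big]\le\theta x,\qquad \theta=1-1.39\,d.\tag{E5}$$

It remains to show that the right side of (E4) exceeds $\theta x$. On $[0,1]$ we have $(1+v)^{3/2}\le1+11v/6$. Put $A=\frac12+\frac{11}6\theta\le\frac73(1-d)$. Then

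$$1-\frac v2+\frac{v^4}{8x}-\theta(1+v)^{3/2}\ \ge\ 1.39\,d-Av+\frac{v^4}{9d^4}\ \ge\ d\,\big[1.39-(A^4d)^{1/3}\big].$$

The last step uses $\min_{v\ge0}\big[v^4/(9d^4)-Av\big]=-(243/256)^{1/3}(Ad)^{4/3}$.

Since $d(1-d)^4\le4^4/5^5$, we have $A^4d\le(7/3)^4\,4^4/5^5<2.5<1.39^3$. The bracket is therefore positive. Equations (E4) and (E5) now give $\epsilon_*<\Lambda(\epsilon_1,1)\le\mathcal C(\epsilon_1)$.

The value $\epsilon_*$ is continuous in $q$, so this strict inequality persists on an open set of overlaps. Together with Result 3(b), this proves Result 3(c).

## Appendix F: The annealed ensemble of pairs

By the Kac–Rice formula, the annealed law is the conditioned law reweighted by $\mathcal D=|\det\mathcal H^0\det\mathcal H^1|$. Here $\mathcal H^a$ is the Riemannian Hessian at $\boldsymbol\sigma^a$. By Cauchy–Schwarz, exponentially small probabilities remain so after reweighting, provided that $\mathbb E\mathcal D^2\le e^{o(N)}(\mathbb E\mathcal D)^2$. We now verify this bound.

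By (A1), the block of $\mathcal H^a$ on $P^\perp$ is a GOE matrix shifted by $-p\epsilon_a$. Its limiting spectrum is bounded away from zero, because $\epsilon_a<\epsilon_{\rm th}$. Let $I_a$ be the mean of the logarithm under this limiting spectral law.

For small $\tau>0$, consider $\sum_i\log\max(|\lambda_i|,\tau)$, where the $\lambda_i$ are the eigenvalues of $\mathcal H^a$. This is an $O(1)$-Lipschitz function of standard Gaussian variables. By interlacing, its mean is $NI_a+o(N)$. Gaussian concentration then gives $\mathbb E\mathcal D^2\le e^{2N(I_0+I_1)+o(N)}$.

Conversely, $\det\mathcal H^a$ is the determinant of the block times a scalar Schur complement. This scalar is quadratic in the remaining off-diagonal column, which is an independent Gaussian vector with entries of variance of order $1/N$. Conditioning on all other variables shows that the scalar exceeds $N^{-2}$ in absolute value with probability tending to one. Hence $\mathbb E\mathcal D\ge e^{N(I_0+I_1)-o(N)}$, as required.
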